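\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\tl}{\mathsf{TL}}
\newcommand{\atl}{\mathsf{aTL}}
\newcommand{\ptl}{\mathsf{pTL}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Wenzl--Jones projectors of the uncoiled Temperley--Lieb algebras: existence and closed formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uncoiled affine and periodic Temperley--Lieb algebras are six families of finite-dimensional diagram algebras. Langlois-R\'emillard and Morin-Duchesne constructed their Wenzl--Jones projectors for generic complex parameters, in terms of the projector of the ordinary Temperley--Lieb algebra. In this paper, we determine exactly when these projectors exist, over any commutative ring and for all values of the parameters, and we give closed formulas for them in the basis of diagrams. All six families come from a single element of the affine algebra. Its coefficients are integer polynomials in the loop weight, and we obtain them from traces of products of $q$-difference operators. The same operators give the coefficient of any diagram with $k$ top arcs in the ordinary Wenzl--Jones projector as a sum of $2^k$ explicit terms.
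\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley--Lieb algebra $\tl_n(\beta)$ is spanned by diagrams of non-crossing curves in a rectangle, with a weight $\beta=-q-q^{-1}$ for each closed loop. Its Wenzl--Jones projector $P_n$ is the non-zero idempotent annihilated by all the generators $e_j$ \cite{J83,W87}. Two basic questions about $P_n$ are when it exists and what its coefficients are. The first has a complete answer: $P_n$ exists if and only if the $q$-binomials $\qb nk$ are all invertible. This is due to Webster over a field \cite[Appendix]{EL17}, and was extended to commutative rings by Hazi \cite{H24}.

The second question is harder. Frenkel and Khovanov \cite{FK97} and Morrison \cite{M15} found a recursion, which unfolds into a sum over the orders in which the arcs of a diagram can be removed. The coefficients have also been expressed as Laurent series \cite{BC18}, as sums over Dyck tilings \cite{S24} and as sums of Kazhdan--Lusztig polynomials \cite{B24}. Ocneanu announced a closed formula \cite{O02}, which Reznikoff proved for diagrams with $n-2$ or $n-4$ through-lines \cite{R07}.

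Drawing the diagrams on a cylinder gives the affine and periodic algebras $\atl_n(\beta)$ and $\ptl_n(\beta)$, which are infinite dimensional \cite{GL98}. Langlois-R\'emillard and Morin-Duchesne \cite{LM} introduced six families of finite quotients, the \emph{uncoiled} algebras, and constructed their Wenzl--Jones projectors. Such projectors have since appeared in work on ADE lattice models \cite{IM26} and on critical loop models \cite{R26}. Related projectors in other quotients of $\atl_n(\beta)$ are studied in \cite{QW18,SW24}.

The construction of \cite{LM} writes each projector as a sum of terms $\Gamma_{k,\ell}\,P_n\,c\,P_n$, where the constants $\Gamma_{k,\ell}$ are triple sums with $q$-factorials in their denominators. It therefore applies to generic complex parameters, and leaves open for which other parameters the projectors exist. It also gives the coefficients of the diagrams only in terms of those of $P_n$. The conclusion of \cite{LM} asks for expressions in terms of $\beta$ that are suitable in positive characteristic, and points to Ocneanu's conjectural formula for the coefficients.

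Here we answer both basic questions for all six families, without using $P_n$. It turns out that the singularities of $P_n$ play no role. For instance, over a field and for $n$ odd, the projector on which the translation $\Omega$ acts by $\omega$ exists if and only if
\begin{equation}
n\neq0\qquad\text{and}\qquad \omega^2\neq q^{\pm d}\quad\text{for } d=1,3,\dots,n-2 .
\end{equation}

Our method is to read a diagram as a word in three letters, and to represent these letters by operators for which the equations $e_jQ=0$ hold locally. This is a matrix product ansatz in the spirit of \cite{DEHP93}. The hook weights that we attach to the arcs are those used by Graham and Lehrer in their morphisms between standard modules \cite{GL98}, and these morphisms also give the necessity of our conditions.

\paragraph{Main results.}
These are: (i) a closed formula for every coefficient of $P_n$ in Theorem~\ref{thm:TL}; (ii) an explicit element $\Theta_n$ of the affine algebra over $\Z[\beta]$ in Theorem~\ref{thm:Theta}; (iii) necessary and sufficient conditions for the existence of the uncoiled projectors over any commutative ring, and their expressions in terms of diagrams, in Theorems~\ref{thm:per} and~\ref{thm:aff}; and (iv) the reduction of the affine constants $\Gamma_{k,\ell}$ of \cite{LM} to single sums in Proposition~\ref{prop:Gamma}.

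\paragraph{Outline.}
Section~\ref{sec:def} defines the algebras and the word of a diagram. The results are stated in Section~\ref{sec:proj}. We compute the coefficients in Section~\ref{sec:calc} and prove the existence criteria in Section~\ref{sec:exist}. Section~\ref{sec:concl} contains closing remarks, and one trace is evaluated in Appendix~\ref{app}.

\section{Affine, periodic and uncoiled Temperley--Lieb algebras}\label{sec:def}

Throughout, $n\ge2$, and $m=n/2$ when $n$ is even. We write
\begin{equation}
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [k]!=\prod_{i=1}^k[i],\qquad \qb ki=\frac{[k]!}{[i]!\,[k-i]!},\qquad C_k=q^k+q^{-k},
\end{equation}
with the convention $\qb{i-1}{i}=\delta_{i,0}$. These all lie in $\Z[\beta]\subset\mathbb Q(q)$. They thus make sense in any commutative ring $R$ with a chosen element $\beta$.

\subsection{Definitions with diagrams}

We follow the conventions of \cite{LM}. A \emph{connectivity} is a diagram of non-crossing curves on a cylinder that pair $n$ bottom nodes and $n$ top nodes, possibly with non-contractible loops. We unroll the cylinder to a strip with nodes labelled by $\Z$. A curve from the bottom to the top is a \emph{through-line}, and its bottom node is its \emph{foot}. A curve joining two nodes of the same edge is an \emph{arc}. Curves are always counted per period.

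The algebra $\atl_n(\beta)$ is the free $R$-module on the connectivities. The product $c_1c_2$ places $c_2$ above $c_1$ and replaces each contractible loop by $\beta$. It is generated by $\Omega^{\pm1}$ and the $e_j$ with $j\in\Z/n\Z$. Here $\Omega$ joins each bottom node $i$ to the top node $i+1$, and $e_j$ joins $j$ to $j+1$ on both edges, its other curves being vertical. The element $\Omega^n$ is central. We denote by $\iota$ the anti-involution that exchanges top and bottom, and by
\begin{equation}
I=\sum_je_j\,\atl_n(\beta)=\sum_j\atl_n(\beta)\,e_j
\end{equation}
the span of the connectivities with fewer than $n$ through-lines. If $c$ has no through-lines, $fc$ denotes $c$ with one more non-contractible loop.

The \emph{seam} is the vertical line between the nodes $n$ and $1$. The connectivities that avoid it span $\tl_n(\beta)$. A connectivity is \emph{even} or \emph{odd} according to the number of times its curves cross the seam, and parities add under products. The subalgebra $\ptl_n(\beta)$ generated by $\id$ and the $e_j$ is spanned by $\id$ and the even connectivities of $I$.

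For $\alpha\in R$ and $\gamma\in R^\times$, the uncoiled algebras \cite[Section 3]{LM} are the quotients by the following relations:
\begin{equation}\label{eq:uncoiled}
\begin{array}{l|l|l}
&\text{affine}&\text{periodic}\\\hline
n\text{ odd}&\Omega^n=\gamma\id&\Omega^{2n}c=\gamma^2c\\
n\text{ even, first kind}&\Omega^n=\id,\quad fc_0=\alpha c_0&\Omega^nc=c,\quad f^2c_0=\alpha^2c_0\\
n\text{ even, second kind}&\Omega^n=\gamma\id,\quad c_0=0&\Omega^nc=\gamma c,\quad c_0=0
\end{array}
\end{equation}
Here $c$ runs over the even connectivities of $I$, and $c_0$ over the connectivities of the algebra without through-lines. For the first kind, we set $\gamma=1$. Each periodic algebra maps to the affine algebra in its row.

Let $\mathcal C$ be a set of representatives of the connectivities with through-lines, up to multiplication by powers of $\Omega^n$. It is a basis of the uncoiled affine algebra, except that for the first kind one adds the connectivities with neither through-lines nor loops.

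\subsection{Definition of the projectors}

An uncoiled periodic algebra has the character $\chi:e_j\mapsto0$. An uncoiled affine algebra has a character $\chi:e_j\mapsto0,\ \Omega\mapsto\omega$ for each $\omega\in R$ with $\omega^n=\gamma$. The \emph{Wenzl--Jones projector}, written $Q_n$ or $Q_{n,\omega}$, is an element $Q$ such that
\begin{equation}
\chi(Q)=1,\qquad e_jQ=Qe_j=0\ \text{ for all }j,\qquad\text{and in the affine case}\quad\Omega Q=Q\Omega=\omega Q.
\end{equation}
Then $aQ=Qa=\chi(a)Q$ for all $a$. Hence $Q$ is a central idempotent, and is unique if it exists.

\subsection{Hooks and words}

An arc joining the nodes $i$ and $i+2s-1$ has \emph{size} $s$, and is \emph{small} if $s=1$. It is \emph{outermost} if no other arc encloses it. We set
\begin{equation}
\hk(c)=\prod_{\text{arcs of }c}[s],
\end{equation}
where the product includes both the top and the bottom arcs.

Let $c\in\tl_n(\beta)$ have $d=n-2k$ through-lines. They cut the rectangle into $d+1$ parts. If these contain, from left to right, $a_0,\dots,a_d$ bottom arcs and $b_0,\dots,b_d$ top arcs, the \emph{word} of $c$ is
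\begin{equation}
w(c)=u^{a_0}v^{b_0}\,T\,u^{a_1}v^{b_1}\,T\cdots T\,u^{a_d}v^{b_d}.
\end{equation}
It has $n$ letters, including $k$ letters $u$ and $k$ letters $v$.

On the cylinder, let $L$ be a through-line of $c$, from the bottom node $i$ to the top node $i'$. Then $\Omega^ic\,\Omega^{-i'}$ avoids the seam, and we denote its word by $w_L(c)$. This word is read from just right of $L$, and its last letter is the next translate of $L$. Note that $c$ has the parity of $i-i'$.

Given a word, let $\mathcal A\subset\{1,\dots,n\}$ be the set of positions of its letters $u$ and $v$, and $\mathcal A_v$ that of its letters $v$. Let $\eta_p$ be the number of letters $u$ minus the number of letters $v$ before the position $p$. For $S\subset\mathcal A_v$ and $p\in\mathcal A$, we define
\begin{equation}
\mu_p(S)=p-|\{p'\in S: p'<p\}|-\delta_{p\in S}\,\eta_p .
\end{equation}

\section{Wenzl--Jones projectors}\label{sec:proj}

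\subsection{Projectors for $\tl_n(\beta)$}

\begin{Theorem}\label{thm:TL}
Over $\mathbb Q(q)$, the coefficient in $P_n$ of a connectivity $c$ is given in terms of its word by
\begin{equation}\label{eq:TL}
\frac1{\hk(c)}\sum_{S\subset\mathcal A_v}(-1)^{|S|}\frac{[n+1]}{[n+1-|S|]}\prod_{p\in\mathcal A}[\mu_p(S)].
\end{equation}
\end{Theorem}

For example, $e_i$ has the word $T^{i-1}uvT^{n-i-1}$, and \eqref{eq:TL} gives
\[
[i][i+1]-\frac{[n+1]}{[n]}[i]^2=\frac{[i][n-i]}{[n]}.
\]
For $e_1e_3\in\tl_4(\beta)$ at $q=1$, it gives $24-\frac{15}2-\frac{45}2+\frac{20}3=\frac23$.

\subsection{An integral element of $\atl_n(\beta)$}

In this subsection, $\omega$ is an indeterminate. Let $\mathcal D$ be the set of integers $0<d<n$ with $d\equiv n \bmod 2$, and put
\begin{equation}
\Delta_n(\omega)=\prod_{d\in\mathcal D}(\omega^2+\omega^{-2}-C_d).
\end{equation}
Let $c$ have $n-2k>0$ through-lines, and let $L$ be one of them, from $i$ to $i'$. Using the word $w_L(c)$, we define
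\begin{equation}\label{eq:G}
G_c(\omega)=\frac{(-1)^k\,\omega^{i-i'}\Delta_n(\omega)}{(q-q^{-1})^{2k}\hk(c)}\sum_{S\subset\mathcal A_v}\sum_\sigma(-1)^{|S|}\,q^{S_+-S_-+\sum_p\sigma_p\mu_p(S)}\,
\frac{(1-\omega^2q^n)(1-\omega^2q^{-n})}{(1-\omega^2q^{n-2S_-})(1-\omega^2q^{2S_+-n})}.
\end{equation}
Here $\sigma$ runs over the choices of signs $(\sigma_p)_{p\in\mathcal A}$ with sum zero, and $S_\pm$ is the number of $p\in S$ with $\sigma_p=\pm1$. We have $S_\pm\le k<n/2$ and
\[
\omega^2+\omega^{-2}-C_d=\omega^{-2}(1-\omega^2q^d)(1-\omega^2q^{-d}),
\]
so each term is a Laurent polynomial in $\omega$. Let $\theta(c)$ be the constant term of $G_c$, and set
\begin{equation}
\Theta_n=\sum_{c\text{ with through-lines}}\theta(c)\,c.
\end{equation}

For $n$ even and $\varepsilon\in\{0,1\}$, we also need
\begin{equation}
H_\varepsilon=\sum_c\frac{[m]!^2}{\hk(c)}\,c,\qquad K_{j,\varepsilon}=\sum_c\frac{[m]!\,[m-1]!}{\hk(c)}\,c.
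\end{equation}
The first sum is over the connectivities of parity $\varepsilon$ with neither through-lines nor loops. The second is over those among them that have an outermost small bottom arc at $(j,j+1)$. All these coefficients are products of $q$-multinomials, as one sees by induction on the nesting of the arcs, so they lie in $\Z[\beta]$. Clearly
\begin{equation}\label{eq:rot}
\Omega H_\varepsilon=H_\varepsilon\Omega=H_{1-\varepsilon},\qquad\iota(H_\varepsilon)=H_\varepsilon,\qquad K_{j,\varepsilon}\Omega=K_{j,1-\varepsilon}.
\end{equation}

\begin{Theorem}\label{thm:Theta}
The function $G_c$ does not depend on $L$ and lies in $\Z[\beta][\omega^{\pm1}]$. The sum $\Theta_n$ is finite and contains only even connectivities. It lies in $\Delta_n(\Omega)+I$, commutes with $\Omega$ and is fixed by $\iota$. For $n$ odd, $e_j\Theta_n=0$ for all $j$. For $n$ even,
\begin{equation}\label{eq:defect}
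e_j\Theta_n=(-1)^{m-1}K_{j,0},\qquad e_jH_\varepsilon=fK_{j,1-\varepsilon}-C_mK_{j,\varepsilon}.
\end{equation}
\end{Theorem}

In particular, $G_c$ and $\Theta_n$ can be specialised to any ring $R$. The first cases are
\[
\Theta_2=\id,\qquad \Theta_3=\Omega^2+\Omega^{-2}+\beta\id-e_0-e_1-e_2.
\]

\subsection{Projectors for the uncoiled periodic algebras}

Let $(\nu,g)=(n,\gamma^2)$ for $n$ odd and $(\nu,g)=(m,\gamma)$ for $n$ even, so that the unwinding relation reads $\Omega^{2\nu}c=gc$.

\begin{Theorem}\label{thm:per}
Over any commutative ring $R$, the projector $Q_n$ exists if and only if $g+g^{-1}-C_{\nu d}$ is invertible for all $d\in\mathcal D$ and, for the first kind, $\alpha^2-C_m^2$ is invertible. In this case,
\begin{equation}\label{eq:per}
Q_n=\id+U\big(\widehat\Theta_n-\Delta_n(\Omega)\big),\qquad
U=\prod_{d\in\mathcal D}\frac{\Omega^{2\nu}+\Omega^{-2\nu}-C_{\nu d}}{(\Omega^2+\Omega^{-2}-C_d)(g+g^{-1}-C_{\nu d})}.
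\end{equation}
Here $\widehat\Theta_n=\Theta_n$, except for the first kind, where
\[
\widehat\Theta_n=\Theta_n+(-1)^m\,\frac{C_mH_0+fH_1}{\alpha^2-C_m^2}.
\]
\end{Theorem}

Note that $U$ is a Laurent polynomial in $\Omega^2$. Indeed, $x^\nu+x^{-\nu}$ is an integer polynomial in $x+x^{-1}$, so $\Omega^2+\Omega^{-2}-C_d$ divides the corresponding numerator.

\subsection{Projectors for the uncoiled affine algebras}

\begin{Theorem}\label{thm:aff}
Let $R$ be any commutative ring and let $\omega\in R$ satisfy $\omega^n=\gamma$. The projector $Q_{n,\omega}$ exists if and only if $n\Delta_n(\omega)$ is invertible and, for the first kind, $\omega\alpha-C_m$ has an inverse $\lambda$ modulo $\omega^2-1$. In this case,
\begin{equation}\label{eq:aff}
Q_{n,\omega}=\frac1{n\Delta_n(\omega)}\Big(\sum_{c\in\mathcal C}G_c(\omega)\,c+(-1)^m\lambda\rho\,(H_0+\omega H_1)\Big),\qquad\rho=\sum_{i=0}^{m-1}\omega^{2i},
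\end{equation}
where the last term is present only for the first kind.
\end{Theorem}

For example, $P_3$ does not exist at $\beta=\pm1$, whereas $Q_{3,\omega}$ exists whenever $3(\omega^2+\omega^{-2}+\beta)$ is invertible. More generally, over $\mathbb C$, if $q$ is a root of unity and $\gamma$ is not, then all the projectors exist for $n$ odd and for the second kind.

For $d=n-2k>0$ and $0\le r<d$, let $c_{k,r}$ be the connectivity with $k$ nested arcs across the seam on each edge, and the $r$-th power of the translation on its $d$ through-lines. For generic complex parameters, the part of $Q_{n,\omega}$ with $k<n/2$ is written in \cite{LM} as $\sum_{k,\ell}\Gamma_{k,\ell}P_nc_{k,2\ell}P_n$.

\begin{Proposition}\label{prop:Gamma}
With $r=2\ell$ and $d=n-2k>0$, these constants are
\begin{equation}
\Gamma_{k,\ell}=\frac{(-1)^k\,\omega^{-r}}{n\prod_{\kappa=1}^k(1-\omega^2q^{n-2\kappa})(1-\omega^2q^{2\kappa-n})}\sum_{i=0}^k\qb{d-r+i-1}{i}\qb{r+k-i-1}{k-i}\omega^{2i}.
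\end{equation}
\end{Proposition}

\section{Calculation of the coefficients}\label{sec:calc}

In this section, we work over $\mathbb Q(q)$ and write $\epsilon=q-q^{-1}$.

\subsection{Difference operators}

For $N\in\Z$, let $\mathcal F_N$ be a copy of the field $\mathbb Q(q)(z)$, and put $\av a=(zq^a-z^{-1}q^{-a})/\epsilon$. We let the three letters act on $\bigoplus_N\mathcal F_N$ by
\begin{equation}
(T\varphi)(z)=\varphi(qz),\qquad u=\av0T:\mathcal F_N\to\mathcal F_{N+1},\qquad v=\av0T-\av N:\mathcal F_N\to\mathcal F_{N-1},
\end{equation}
where $T$ preserves $N$. For $x\in\{u,v\}$, we write $x_a=T^axT^{-a}$. Thus $u_a=\av aT$ and $v_a=\av aT-\av{N+a}$.

Let $\mathcal V_N\subset\mathcal F_N$ be the span of the monomials $|i,j\rangle=z^{i-j}$ with $i,j\ge0$ and $i+j=N$. In particular, $\mathcal V_N=0$ for $N<0$. The space $\bigoplus_N\mathcal V_N$ is stable under $T^{\pm1}$ and $u$. It is also stable under $v$, because
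\begin{equation}\label{eq:v}
v|i,j\rangle=-q^i[j]\,|i,j-1\rangle-q^{-j}[i]\,|i-1,j\rangle .
\end{equation}

\begin{Lemma}\label{lem:op}
Let $\partial$ be the derivation $\partial X=u_1X-Xu_1$. We have $uv=vu$ and $\partial(v^s)=[s]\,Tv^{s-1}T$ for $s\ge1$. Moreover, for $A,B,b\ge0$,
\begin{equation}\label{eq:key}
-\frac{[A+B+2]}{[A+1][B+1]}\,u^{A+B+1}v^b+\frac{u_{-1}^{A+1}u^Bv^b}{[A+1]}+\frac{u^Av^bu_1^{B+1}}{[B+1]}+u^A\,\partial(v^b)\,u^B=0 .
\end{equation}
\end{Lemma}

\begin{proof}
On $\mathcal F_N$, we compute
\begin{align*}
u_av_b-v_bu_a&=\big(\av a\av{b+1}-\av b\av{a+1}\big)T^2,\qquad\qquad u_au_b=\av a\av{b+1}T^2,\\
v_av_b&=\av a\av{b+1}T^2-\big(\av a\av{N+b+1}+\av b\av{N+a-1}\big)T+\av{N+a-1}\av{N+b}.
\end{align*}
Since $\epsilon^2\av a\av b=z^2q^{a+b}+z^{-2}q^{-a-b}-C_{a-b}$, it follows that
\begin{equation}\label{eq:rel}
u_av_b-v_bu_a=[a-b]\,T^2,\qquad x_ax_b=x_{b+1}x_{a-1}\quad\text{for }x\in\{u,v\}.
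\end{equation}
The first relation gives $uv=vu$ and $\partial v=T^2$. The second gives $x_1^s=x_sx^{s-1}$ and $x_{-1}^s=x^{s-1}x_{-s}$ by induction on $s$.

As a function of $a$, the operator $x_a$ is a linear combination of $q^a$ and $q^{-a}$. Hence
\[
[A+B+2]\,x=[B+1]\,x_{-A-1}+[A+1]\,x_{B+1}.
\]
Multiplying by $x^A$ on the left and $x^B$ on the right, we obtain
\begin{equation}\label{eq:three}
[A+B+2]\,x^{A+B+1}=[B+1]\,x_{-1}^{A+1}x^B+[A+1]\,x^Ax_1^{B+1}.
\end{equation}
The case $A=0$ shows by induction that $\sum_{i=0}^{s-1}x_{-1}^ix_1^{s-1-i}=[s]x^{s-1}$. Equivalently,
\begin{equation}\label{eq:sum}
\sum_{i=0}^{s-1}x^i\,T^2x^{s-1-i}=[s]\,Tx^{s-1}T .
\end{equation}
For $x=v$, this is the formula for $\partial(v^s)$. For $x=u$, after conjugation by $T$, it gives $u_1^sv-vu_1^s=[s]\,T^2u^{s-1}$. Because $u$ and $v$ commute, we deduce that
\[
u_1^sv^b-v^bu_1^s=[s]\,\partial(v^b)\,u^{s-1}.
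\]
The last two terms of \eqref{eq:key} therefore add up to $u^Au_1^{B+1}v^b/[B+1]$, and \eqref{eq:key} follows from \eqref{eq:three}.
\end{proof}

The operator given by the word $w$ of a connectivity is easy to expand. Let $S$ be the set of letters $v$ in which we choose the term without $T$. The letter at position $p$ then has $p-1-|\{p'\in S:p'<p\}|$ factors $T$ to its left. If $w$ acts on $\mathcal F_N$, a letter $v$ at position $p$ acts on $\mathcal F_{N+1-\eta_p}$. Moving all the factors $T$ to the right gives
\begin{equation}\label{eq:expand}
w\big|_{\mathcal F_N}=\sum_{S\subset\mathcal A_v}(-1)^{|S|}\prod_{p\in\mathcal A}\big\langle\mu_p(S)-1+(N+1)\delta_{p\in S}\big\rangle\ T^{n-|S|}.
\end{equation}

\subsection{Linear relations satisfied by the coefficients}\label{sec:lin}

Every connectivity $c'$ that occurs in a product $e_jc$ has a small bottom arc $\mathfrak a$ at $(j,j+1)$. Fix such a $c'$, and let $\mathfrak f$ be the face just above $\mathfrak a$. Suppose that $\mathfrak f$ is a disc. This holds in the rectangle, and it holds on the cylinder if $c'$ has through-lines or $\mathfrak a$ is not outermost.

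We list the connectivities $c$ that contribute to $c'$. One is $c'$ itself, with $e_jc'=\beta c'$. For any other, $e_j$ joins two curves of $c$ into one curve of $c'$ that borders $\mathfrak f$. We recover $c$ by a \emph{surgery}: we pull this curve across $\mathfrak f$ and reconnect it with $\mathfrak a$. There is exactly one surgery for each side of a curve, other than $\mathfrak a$, on the boundary of $\mathfrak f$. We give $c$ the \emph{weight} $\hk(c')/\hk(c)$, and we give $c'$ the weight $\beta$.

Call \emph{neighbours} the other bottom arcs that have $\mathfrak f$ just above them. Let $A$ and $B$ be the sums of the sizes of the neighbours to the left and to the right of $\mathfrak a$.

\begin{Lemma}\label{lem:surg}
\begin{enumerate}
\item[(a)] The connectivity $c'$ and the surgeries with the neighbours have the same through-lines and the same word. Their total weight is $-[A+B+2]/([A+1][B+1])$.
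\item[(b)] If $\mathfrak a$ is not outermost, there is one more surgery. It has the same through-lines and word, and its weight cancels the total in (a).
\item[(c)] If $\mathfrak a$ is outermost, then $\mathfrak f$ contributes a factor $u^{A+B+1}v^b$ to the word of $c'$, for some $b\geq 0$. The other surgeries replace this factor as follows:
\[
\begin{array}{l|c|l|l}
\text{surgery with}&\text{weight}&\text{new factor}&\text{through-lines}\\\hline
\text{the left through-line}&1/[A+1]&u_{-1}^{A+1}u^Bv^b&\text{its foot moves by }2A+2\\
\text{the right through-line}&1/[B+1]&u^Av^bu_1^{B+1}&\text{its foot moves by }-2B-2\\
\text{an outermost top arc}&[s]&u^Av^{b'}Tv^{s-1}Tv^{b''}u^B&\text{two are created}
\end{array}
\]
In the last row, $s$ is the size of the arc, and $b'$ and $b''$ count the top arcs to its left and right, with $b'+s+b''=b$. On the cylinder, the words are read cyclically.
\end{enumerate}
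When the surgeries of the first two rows are both present, the weighted sum of the factors in (a) and (c) is zero.
\end{Lemma}

\begin{proof}
Consider a neighbour of size $s$, separated from $\mathfrak a$ by neighbours of total size $a$. The surgery replaces two arcs of sizes $1$ and $s$ by two nested arcs of sizes $a+1$ and $a+s+1$. Its weight is
\[
\frac{[s]}{[a+1][a+s+1]}=\frac{[a+s]}{[a+s+1]}-\frac{[a]}{[a+1]}.
\]
These weights telescope on each side of $\mathfrak a$. The total in (a) is thus
\[
\frac{[A]}{[A+1]}+\frac{[B]}{[B+1]}-[2]=-\frac{[A+B+2]}{[A+1][B+1]}.
\]
In (b), the surgery replaces $\mathfrak a$ and the enclosing arc, of size $A+B+2$, by two arcs of sizes $A+1$ and $B+1$.

In (c), the surgery with the left through-line creates an arc of size $A+1$, which lies to the left of that line together with the arcs it encloses. We then use $u^{A+1}T=Tu_{-1}^{A+1}$. The right through-line is similar, with $Tu^{B+1}=u_1^{B+1}T$. The surgery with a top arc turns it into two through-lines with $s-1$ top arcs between them.

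Finally, by Lemma~\ref{lem:op}, the sum over the top arcs of $[s]\,v^{b'}Tv^{s-1}Tv^{b''}=v^{b'}\partial(v^s)v^{b''}$ is $\partial(v^b)$. The weighted sum is therefore the left side of \eqref{eq:key}.
\end{proof}

\subsection{Solution in the rectangle}

\begin{proof}[Proof of Theorem~\ref{thm:TL}]
Let $X$ be a product of operators $T$, $u_a$ and $v_a$ that preserves $N$. Apply it to $1/\av0\in\mathcal F_{-1}$, and let $\phi(X)$ be the value of the result at $z=q$. At this point, $\av a=[a+1]$. Only denominators $\av a$ with $a\ge0$ occur, so $\phi(X)$ is well defined.

We claim that
\begin{equation}\label{eq:walls}
\phi(u_{-1}Y)=0,\qquad\phi(Yu_1)=0
\end{equation}
for any such product $Y$ that lowers $N$ by one. The first equality holds because $\av{-1}$ vanishes at $z=q$. For the second, $u_1$ sends $1/\av0$ to $1\in\mathcal V_0$, and $Y$ maps $\mathcal V_0$ into $\mathcal V_{-1}=0$.

Set $P=[n+1]\sum_c\phi(w(c))\,c/\hk(c)$. By \eqref{eq:expand}, its coefficients are \eqref{eq:TL}, and that of $\id$ is $1$. By Lemma~\ref{lem:surg}, the coefficient of every $c'$ in $e_jP$ vanishes. Indeed, if $\mathfrak f$ touches the left or right side of the rectangle, then the corresponding term of \eqref{eq:key} is missing, but $\phi$ vanishes on that term by \eqref{eq:walls}. Hence $e_jP=0$ for $1\le j<n$, and $P=P_nP=P_n$.
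\end{proof}

\subsection{Solution on the cylinder}\label{sec:cyl}

Put $t=\omega^2$. For an operator $X$ that preserves each $\mathcal V_N$, we define the formal series
\begin{equation}
\tau(X)=\sum_{N\ge0}t^N\operatorname{tr}_{\mathcal V_N}X.
\end{equation}
The cyclicity of the trace gives
\begin{equation}\label{eq:cyc}
\tau(TX)=\tau(XT),\qquad\tau(uX)=t\,\tau(Xu),\qquad\tau(Xv)=t\,\tau(vX).
\end{equation}
To find the diagonal entry of a word at $|i,j\rangle$, we take the constant term in $z$ of each product in \eqref{eq:expand}. The entry is
\[
\frac{(-1)^k}{\epsilon^{2k}}\sum_{S,\sigma}(-1)^{|S|}\,q^{\sum_p\sigma_p\mu_p(S)}\,q^{(i+j+1)(S_+-S_-)}\,q^{(i-j)(n-|S|)}.
\]
Multiplying by $t^{i+j}$ and summing over $i$ and $j$ gives two geometric series. In particular, $\tau(T^n)^{-1}=(1-tq^n)(1-tq^{-n})$. Comparing with \eqref{eq:G}, we find
\begin{equation}\label{eq:Gtrace}
G_c(\omega)=\frac{\omega^{i-i'}\Delta_n(\omega)}{\hk(c)}\,\frac{\tau(w_L(c))}{\tau(T^n)},
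\end{equation}
where $i$ and $i'$ are again the ends of $L$.

Replacing $L$ by the next through-line moves a factor $u^av^bT$ from the start of the word to its end, and increases $i-i'$ by $2a-2b$. By \eqref{eq:cyc}, $G_c$ is therefore independent of $L$. Moreover,
\begin{equation}\label{eq:Grot}
G_{\Omega c}=G_{c\Omega}=\omega^{-1}G_c,\qquad\text{and hence}\qquad G_c(\omega)=\sum_{l\in\Z}\theta(c\,\Omega^l)\,\omega^l .
\end{equation}
It follows that $\Theta_n$ commutes with $\Omega$. The sum $\Theta_n$ is finite, because the connectivities with through-lines form finitely many orbits under right multiplication by $\Omega$. It is even, because $G_c\in\omega^{i-i'}\mathbb Q(q)[t^{\pm1}]$. It lies in $\Delta_n(\Omega)+I$, because $G_{\id}=\Delta_n$.

\begin{Lemma}\label{lem:harm}
No connectivity with through-lines occurs in $e_j\Theta_n$.
\end{Lemma}

\begin{proof}
Let $c'$ be as in Section~\ref{sec:lin}, with through-lines. We show that $\beta G_{c'}+\sum_cG_c=0$, where the sum is over the surgeries. The lemma then follows by taking constant terms. If $\mathfrak a$ is not outermost, this is Lemma~\ref{lem:surg}(a) and (b).

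Otherwise, let $L$ be the through-line on the left of $\mathfrak f$, so that $w_L(c')=u^{A+B+1}v^b\,TY$ for some $Y$. Up to a common factor, each $G_c$ is the weight of $c$ times $\tau(X\,TY)$, where $X$ is the factor given in Lemma~\ref{lem:surg}. This is clear from \eqref{eq:Gtrace} when the foot of $L$ does not move. There are two other cases.

The surgery with $L$ gives $\omega^{2A+2}\,\tau(u^Bv^b\,TYu_{-1}^{A+1})$, which equals $\tau(u_{-1}^{A+1}u^Bv^b\,TY)$ by \eqref{eq:cyc}. If $c'$ has a single through-line, then $Y$ is empty and the surgery on the right also moves $L$. It gives $\omega^{-2B-2}\,\tau(u^{A+B+1}v^bT)$, which equals $\tau(u^Av^bu_1^{B+1}T)$. Both are of the stated form, so the sum vanishes by Lemma~\ref{lem:surg}.
\end{proof}

For $n$ odd, every connectivity has through-lines, so $e_j\Theta_n=0$.

We next show that $\iota(\Theta_n)=\Theta_n$. Modulo the connectivities without through-lines, Lemma~\ref{lem:harm} gives $I\Theta_n\equiv0$ and $\iota(\Theta_n)I\equiv0$. Both $\Theta_n$ and $\iota(\Theta_n)$ lie in $\Delta_n(\Omega)+I$. Hence
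\[
\Theta_n\Delta_n(\Omega)=\Delta_n(\Omega)\Theta_n\equiv\iota(\Theta_n)\Theta_n\equiv\iota(\Theta_n)\Delta_n(\Omega).
\]
The powers of $\Omega$ permute the connectivities with through-lines freely, so we may cancel $\Delta_n(\Omega)$.

\subsection{Integrality}

\begin{Lemma}\label{lem:int}
Each $\theta(c)$ lies in $\Z[\beta]$. Consequently, by \eqref{eq:Grot}, $G_c\in\Z[\beta][\omega^{\pm1}]$.
\end{Lemma}

\begin{proof}
Call \emph{slant} of a connectivity the sum of $i-i'$ over its through-lines. Suppose that some $\theta(c)$ is not in $\Z[\beta]$. There are finitely many such $c$. Choose one with the largest number $d$ of through-lines and, subject to this, the largest slant. We have $0<d<n$, because $\Theta_n\in\Delta_n(\Omega)+I$.

Some through-line of $c$ has its foot at a node $j$ such that $j+1$ is the left end of a bottom arc. Then $c'=e_jc$ has $d$ through-lines, its arc at $(j,j+1)$ is outermost, and $c$ is its surgery with the right through-line. By Lemma~\ref{lem:surg}, every other connectivity that contributes to $c'$ has either $d+2$ through-lines, or $d$ through-lines and a larger slant than $c$. All their coefficients are thus in $\Z[\beta]$.

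The coefficient of $c'$ in $e_j\Theta_n$ is zero. It is the sum of $\theta(c)$ and of these other coefficients, multiplied by $1$ or $\beta$. Hence $\theta(c)\in\Z[\beta]$, a contradiction.
\end{proof}

\subsection{Connectivities without through-lines}

To complete the proof of Theorem~\ref{thm:Theta}, it remains to prove \eqref{eq:defect}. Let $n=2m$, and let $c'$ have neither through-lines nor loops, with a small bottom arc $\mathfrak a$ at $(j,j+1)$.

\paragraph{The product $e_jH_\varepsilon$.}
If $\mathfrak a$ is not outermost, the contributions to $c'$ cancel by Lemma~\ref{lem:surg}(a) and (b). If it is outermost, each of the other outermost bottom arcs can be reached from $\mathfrak a$ either to the left or to the right. The computation of Lemma~\ref{lem:surg}(a) applies with $A=B=m-1$. It gives the total weight $-[2m]/[m]^2=-C_m/[m]$, from connectivities with the parity of $c'$.

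One more connectivity $c$ contributes, in which the bottom node $j+1$ is joined to $j+n$. It satisfies $e_jc=fc'$, and has the opposite parity and the weight $1/[m]$. This proves the second formula of \eqref{eq:defect}.

\paragraph{The product $e_j\Theta_n$.}
If $c$ has through-lines and $e_jc$ has none, then $c$ has exactly two through-lines, with feet $j$ and $j+1$. Thus $c'=e_jc$ has no loops, $\mathfrak a$ is outermost, and the two through-lines end at the nodes of an outermost top arc of $c'$ in the strip.

Take one period of these top arcs, starting at a node $p$. An arc of size $s$, with $b'$ arcs to its left and $b''$ to its right in this period, ends at the node $p+2(b'+s)-1$. For the corresponding $c$, we take for $L$ the through-line with foot $j+1$. Then
\[
w_L(c)=u^{m-1}v^{m-s}Tv^{s-1}T,\qquad \hk(c)=\hk(c')/[s].
\]
Using Lemma~\ref{lem:op}, \eqref{eq:cyc} and $b'+s+b''=m$, we obtain
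\[
G_c=\frac{\omega^{j+2-p-n}\Delta_n(\omega)}{\hk(c')}\,\frac{\tau\big(u^{m-1}v^{b'}\partial(v^s)v^{b''}\big)}{\tau(T^n)}.
\]
Summing over the arcs of the period replaces the argument of $\tau$ by $u^{m-1}\partial(v^m)=[m]\,u^{m-1}Tv^{m-1}T$. By \eqref{eq:cyc} and Lemma~\ref{lem:nested} with $(k,d,r)=(m-1,2,1)$, the sum is
\begin{equation}\label{eq:res}
(-1)^{m-1}\frac{[m]!\,[m-1]!}{\hk(c')}\ \omega^{j+2-p-n}\big(1+\omega^2+\dots+\omega^{n-2}\big).
\end{equation}

The translates of these top arcs give the connectivities $c\,\Omega^{nl}$ with $l\in\Z$. By \eqref{eq:Grot}, the coefficient of $c'$ in $e_j\Theta_n$ is therefore the sum of the coefficients of the powers $\omega^{nl}$ in \eqref{eq:res}. Exactly one such power occurs if $j-p$ is even, and none otherwise. Since $c'$ has the parity of $c$, which is that of $j-p$, this proves the first formula of \eqref{eq:defect}. The proof of Theorem~\ref{thm:Theta} is complete.\qed

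\section{Existence of the projectors}\label{sec:exist}

We now prove Theorems~\ref{thm:per} and~\ref{thm:aff}. By Theorem~\ref{thm:Theta}, the formulas for $e_j\Theta_n$ and $e_jH_\varepsilon$ hold over any ring $R$. Applying $\iota$ gives the corresponding formulas for $\Theta_ne_j$ and $H_\varepsilon e_j$. The verifications on the left and on the right are then the same, and we give only the former.

\subsection{Sufficiency of the conditions}

\paragraph{Periodic algebras.}
Let $\mathcal R\subset\ptl_n(\beta)$ be the span of the relations \eqref{eq:uncoiled}. It is stable under multiplication by $\Omega^{\pm2}$. The element $\widehat\Theta_n$ is even, commutes with $\Omega$ and lies in $\Delta_n(\Omega)+I$. Hence \eqref{eq:per} defines an element of $\ptl_n(\beta)$ with $\chi(Q_n)=1$.

We have $e_j\widehat\Theta_n\in\mathcal R$. This is immediate for $n$ odd and for the second kind. For the first kind, \eqref{eq:defect} gives $e_j(C_mH_0+fH_1)=(f^2-C_m^2)K_{j,0}$, so that
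\[
e_j\widehat\Theta_n=(-1)^m\,\frac{f^2-\alpha^2}{\alpha^2-C_m^2}\,K_{j,0}\in\mathcal R.
\]
Moreover, $\id-U\Delta_n(\Omega)$ is divisible in $R[\Omega^{\pm2}]$ by the central element $\Omega^{2\nu}-g$. Therefore
\[
e_jQ_n=e_j\big(\id-U\Delta_n(\Omega)\big)+e_j\widehat\Theta_nU\in\mathcal R .
\]

\paragraph{Affine algebras.}
Let $\Sigma=\sum_{r=0}^{n-1}\omega^{-r}\Omega^r$. In the quotient, $\Omega\Sigma=\omega\Sigma$. Since $\Omega^n=\omega^n$, the coefficient of $c\in\mathcal C$ in $\Theta_n\Sigma$ is $\sum_l\theta(c\,\Omega^l)\omega^l=G_c(\omega)$. Thus
\[
\Theta_n\Sigma=\sum_{c\in\mathcal C}G_c(\omega)\,c,\qquad\Omega\,\Theta_n\Sigma=\omega\,\Theta_n\Sigma,\qquad\chi(\Theta_n\Sigma)=n\Delta_n(\omega).
\]
For $n$ odd and for the second kind, $e_j\Theta_n\Sigma=0$, so \eqref{eq:aff} is the projector.

For the first kind, $\omega^n=1$ gives $\omega^2\rho=\rho$. From \eqref{eq:rot} and \eqref{eq:defect}, we find
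\begin{align}
e_j\Theta_n\Sigma&=(-1)^{m-1}\rho\,(K_{j,0}+\omega K_{j,1}),\nonumber\\
e_j(H_0+\omega H_1)&=(\omega\alpha-C_m)K_{j,0}+(\alpha-\omega C_m)K_{j,1}.\label{eq:H}
\end{align}
Since $\rho$ annihilates $\omega^2-1$, multiplying \eqref{eq:H} by $\lambda\rho$ gives $\rho(K_{j,0}+\omega K_{j,1})$. Hence $e_j$ annihilates \eqref{eq:aff}. Finally, $\Omega$ acts by $\omega$ on $\rho(H_0+\omega H_1)$, so \eqref{eq:aff} is again the projector.

\subsection{Necessity of the conditions}

We recall that the standard module $\mathsf W_{n,d,z}$, for $0<d<n$, is obtained as follows. Take the span of the connectivities with $d$ through-lines and a fixed top half, modulo those with fewer through-lines, and set the translation of the $d$ through-lines equal to $z$. For $z^d=\gamma$, it is a subquotient of the ideal $I$ of the uncoiled affine algebra. We use the following result of Graham and Lehrer \cite[Theorem 3.4]{GL98}.

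\begin{quote}
\emph{Over a field containing $q$, let $n=d+2k$ with $d,k>0$, let $\omega^2=q^d$ and put $z=\omega q^k$. Then $\mathsf W_{n,d,z}$ contains a non-zero vector that is annihilated by all $e_j$ and on which $\Omega$ acts by $\omega$.}
\end{quote}
Note that $z^d=\omega^n$ in this situation.

\begin{Lemma}\label{lem:no}
Consider an uncoiled affine algebra over an algebraically closed field, and let $\omega^n=\gamma$. Suppose that $\Delta_n(\omega)=0$, or that the algebra is of the first kind with $\omega^2=1$ and $\omega\alpha=C_m$. Then no element $Q$ satisfies both $\chi(Q)=1$ and $Qe_j=0$ for all $j$.
\end{Lemma}

\begin{proof}
Such a $Q$ annihilates $I$, and thus every subquotient of the left module $I$. It acts as the identity on the one-dimensional module with character $\chi$. It therefore suffices to find this module as a subquotient of $I$.

If $\Delta_n(\omega)=0$, then $\omega^2=q^d$ for some $d\in\mathcal D$, after replacing $q$ by $q^{-1}$ if necessary. We then apply the result of Graham and Lehrer.

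In the other case, $H_0+\omega H_1\in I$ spans such a module, by \eqref{eq:rot} and \eqref{eq:H}. It is non-zero, because a connectivity with $m$ nested arcs on each edge has coefficient $1$ or $\omega$.
\end{proof}

\paragraph{Affine algebras.}
Suppose that $Q_{n,\omega}$ exists over $R$. Its image in the quotient $R[\Omega]/(\Omega^n-\gamma)$ by $I$ is an eigenvector of $\Omega$ for the eigenvalue $\omega$. It therefore equals $a\Sigma$ for some $a\in R$. Applying $\chi$ gives $an=1$, so $n$ is invertible.

If one of the other conditions fails, some maximal ideal of $R$ contains $\Delta_n(\omega)$, or contains both $\omega^2-1$ and $\omega\alpha-C_m$. The image of $Q_{n,\omega}$ over the algebraic closure of the residue field then contradicts Lemma~\ref{lem:no}.

\paragraph{Periodic algebras.}
Suppose that $Q_n$ exists and that a condition fails. As above, we may assume that $R$ is an algebraically closed field in which one of the listed elements is zero. There are three cases.

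If $n$ is odd and $\gamma^2=q^{\pm nd}$, choose $\omega$ with $\omega^2=q^{\pm d}$. Then $\omega^n\in\{\gamma,-\gamma\}$. The periodic algebra depends only on $\gamma^2$, so we may assume that $\omega^n=\gamma$. If $n$ is even and $\gamma=q^{\pm md}$, take $\omega=q^{\pm d/2}$. If $\alpha^2=C_m^2$, the periodic algebra depends only on $\alpha^2$, so we may assume that $\alpha=C_m$, and we take $\omega=1$.

In each case, the image of $Q_n$ in the uncoiled affine algebra contradicts Lemma~\ref{lem:no}. This ends the proofs of Theorems~\ref{thm:per} and~\ref{thm:aff}.\qed

\section{Conclusion}\label{sec:concl}

We have determined when the Wenzl--Jones projectors of the six uncoiled families exist, over any commutative ring, and we have given them explicitly in terms of diagrams. The infinite-dimensional algebra $\atl_n(\beta)$ itself contains an explicit central element annihilated by all the $e_j$. It is $\Theta_n$ for $n$ odd and, by \eqref{eq:rot} and \eqref{eq:defect}, it is $(\Omega-\Omega^{-1})\Theta_n$ for $n$ even.

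Some questions remain. First, at the parameters where we have shown that the projector does not exist, one would like an explicit idempotent for the projective cover of the one-dimensional module, as is known for $\tl_n(\beta)$ \cite{MS21}. We have not constructed it. Second, the sums \eqref{eq:TL} and \eqref{eq:G} have cancellations, and the integrality of $G_c$ is not visible term by term. Third, the proof of Theorem~\ref{thm:TL} is independent of Ocneanu's announcement \cite{O02}. We have not compared the two expressions. We therefore claim neither a proof of his formula as he stated it, nor that ours is essentially different from it.

\appendix

\section{Proof of the formula for nested arcs}\label{app}

We use the notation of Section~\ref{sec:cyl}.

\begin{Lemma}\label{lem:nested}
For $n=d+2k$ and $0\le r<d$,
\begin{equation}\label{eq:nested}
\frac{\tau(T^{d-r}v^kT^ru^k)}{[k]!^2\,\tau(T^n)}=\frac{(-1)^k\sum_{i=0}^k\qb{d-r+i-1}{i}\qb{r+k-i-1}{k-i}\,t^i}{\prod_{\kappa=1}^k(1-tq^{n-2\kappa})(1-tq^{2\kappa-n})}.
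\end{equation}
\end{Lemma}

\begin{proof}
Expanding $u^k=\av0\av1\cdots\av{k-1}T^k$ gives
\[
u^k|i,j\rangle=\epsilon^{-k}q^{k(i-j)}\sum_{a+b=k}(-1)^b\qb ka q^{(a-b)(k-1)/2}\,|i+a,j+b\rangle .
\]
By \eqref{eq:v}, the coefficient of $|i,j\rangle$ in $v^k|i+a,j+b\rangle$ is
\[
(-1)^k\,[k]!\,\qb{i+a}a\qb{j+b}b\,q^{ib-aj}.
\]
We sum the resulting diagonal entries over $i$ and $j$, using
\begin{equation}\label{eq:qbin}
\sum_{i\ge0}\qb{i+s-1}iy^i=\prod_{l=0}^{s-1}\frac1{1-yq^{1-s+2l}}.
\end{equation}
The left side of \eqref{eq:nested} becomes
\[
\epsilon^{-k}\sum_{a+b=k}\frac{(-1)^aq^{(a-b)(r+(k-1)/2)}}{[a]!\,[b]!\,\prod_{\kappa=1}^a(1-tq^{n-2\kappa})\prod_{\kappa=1}^b(1-tq^{2\kappa-n})}.
\]

Write $(x;p)_a=\prod_{l=0}^{a-1}(1-xp^l)$, so that $(q^2;q^2)_b=(-\epsilon)^bq^{b(b+1)/2}[b]!$. We also have $(a-b)(k-1)/2=\binom a2-\binom b2$. After multiplication by the denominator on the right side of \eqref{eq:nested}, the last sum is therefore $(-1)^k$ times the coefficient of $y^k$ in
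\begin{equation}\label{eq:gen}
\sum_{b\ge0}\frac{(tq^d;q^2)_b}{(q^2;q^2)_b}(q^{1-r}y)^b\ \sum_{a\ge0}\frac{(tq^{-d};q^{-2})_a}{(q^{-2};q^{-2})_a}(q^{r-1}y)^a .
\end{equation}

Let $E(y)=\sum_by^b/(q^2;q^2)_b$. This formal series satisfies $E(q^2y)=(1-y)E(y)$, and replacing $q$ by $q^{-1}$ turns it into $1/E(q^2y)$. The $q$-binomial theorem \cite[Section 1.3]{GR04} reads
\[
\sum_b\frac{(x;q^2)_b}{(q^2;q^2)_b}\,y^b=\frac{E(y)}{E(xy)}.
\]
Hence \eqref{eq:gen} equals
\[
\frac{E(q^{1-r}y)}{E(q^{1+r}y)}\ \frac{E(q^{1-(d-r)}ty)}{E(q^{1+(d-r)}ty)}.
\]
These two ratios are the series \eqref{eq:qbin} with $s=r$ in the variable $y$, and with $s=d-r$ in the variable $ty$. The coefficient of $y^k$ is the sum in \eqref{eq:nested}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
For any connectivity $c$, the difference $P_ncP_n-c$ is a combination of connectivities that have a small arc away from the seam. The $c_{k,r}$ have no such arc. Hence $\Gamma_{k,\ell}$ is the coefficient of $c_{k,r}$ in $Q_{n,\omega}$, which is $G_{c_{k,r}}/(n\Delta_n(\omega))$ by Theorem~\ref{thm:aff}.

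Take for $L$ the through-line with foot $k+1$. Then $i-i'=-r$, $\hk(c_{k,r})=[k]!^2$ and, as an operator, $w_L(c_{k,r})=T^{d-r-1}v^kT^ru^kT$. The result follows from \eqref{eq:Gtrace}, \eqref{eq:cyc} and Lemma~\ref{lem:nested}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{J83} V.F.R.~Jones, Index for subfactors, Invent. Math. 72 (1983) 1--25.

\bibitem{W87} H.~Wenzl, On sequences of projections, C. R. Math. Rep. Acad. Sci. Canada 9 (1987) 5--9.

\bibitem{EL17} B.~Elias, N.~Libedinsky, Indecomposable Soergel bimodules for universal Coxeter groups, with an appendix by B.~Webster, Trans. Amer. Math. Soc. 369 (2017) 3883--3910.

\bibitem{H24} A.~Hazi, Existence and rotatability of the two-colored Jones--Wenzl projector, arXiv:2302.14476.

\bibitem{FK97} I.B.~Frenkel, M.G.~Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$, Duke Math. J. 87 (1997) 409--480.

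\bibitem{M15} S.~Morrison, A formula for the Jones--Wenzl projections, arXiv:1503.00384.

\bibitem{BC18} M.~Brannan, B.~Collins, Dual bases in Temperley--Lieb algebras, quantum groups, and a question of Jones, Quantum Topol. 9 (2018) 715--748.

\bibitem{S24} K.~Shigechi, Jones--Wenzl projections and Dyck tilings: type $A$ and $B$, arXiv:2402.09887.

\bibitem{B24} J.~Baine, On the coefficients in the Jones--Wenzl idempotent, arXiv:2406.06333.

\bibitem{O02} A.~Ocneanu, The classification of subgroups of quantum $SU(N)$, Contemp. Math. 294 (2002) 133--159.

\bibitem{R07} S.A.~Reznikoff, Coefficients of the one- and two-gap boxes in the Jones--Wenzl idempotent, Indiana Univ. Math. J. 56 (2007) 3129--3150.

\bibitem{GL98} J.J.~Graham, G.I.~Lehrer, The representation theory of affine Temperley--Lieb algebras, Enseign. Math. 44 (1998) 173--218.

\bibitem{LM} A.~Langlois-R\'emillard, A.~Morin-Duchesne, Uncoiled affine Temperley--Lieb algebras and their Wenzl--Jones projectors, arXiv:2302.12782.

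\bibitem{IM26} Y.~Ikhlef, A.~Morin-Duchesne, Temperley--Lieb modules and local operators for critical ADE models, arXiv:2602.15742.

\bibitem{R26} P.~Roux, Correlation functions of critical loop models, arXiv:2612.04696.

\bibitem{QW18} H.~Queffelec, P.~Wedrich, Extremal weight projectors, arXiv:1701.02316.

\bibitem{SW24} C.~Stroppel, Z.~Wojciechowski, Diagrammatics for the smallest quantum coideal and Jones--Wenzl projectors, arXiv:2406.12132.

\bibitem{DEHP93} B.~Derrida, M.R.~Evans, V.~Hakim, V.~Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, J. Phys. A 26 (1993) 1493--1517.

\bibitem{MS21} S.~Martin, R.A.~Spencer, $(\ell,p)$-Jones--Wenzl idempotents, arXiv:2102.08205.

\bibitem{GR04} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press (2004).

\end{thebibliography}

\end{document}
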